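\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Transfer and pairing for symmetric frameworks]{A short proof of the transfer and pairing theorems for symmetric frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clinch, Nixon, Schulze and Whiteley proved that infinitesimal rigidity, with incidental or forced symmetry, transfers between spherical and point-hyperplane frameworks, and that it is shared by certain pairs of symmetry groups on the sphere. We deduce both theorems from one lemma. Each vertex is replaced by a line through the origin, and its velocity by a linear map on that line. A motion is then symmetric when it commutes with the group, a condition that does not see signs. In both theorems the two frameworks being compared turn out to have the same motions, the same trivial motions and the same symmetric motions. The proof works in every dimension and uses no gain graphs or orbit matrices.
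\end{abstract}

\maketitle

\section{Introduction}

Rigidity theory asks whether a system of distance and angle constraints holds a set of geometric objects in place. The basic model is a \emph{bar-joint framework} $(G,p)$, where $G=(V,E)$ is a finite graph and $p:V\to\R^d$. To first order, the question is whether every assignment of velocities $\dot p_i$ with
\[
\langle p_i-p_j,\dot p_i-\dot p_j\rangle=0\qquad(\{i,j\}\in E)
\]
comes from an infinitesimal isometry of $\R^d$. If so, the framework is \emph{infinitesimally rigid}.

This property is projective in nature \cite{CrW,Izm}. In particular it survives central projection from a hemisphere to $\R^d$, by work going back to Pogorelov \cite{Pog,SaW}. Eftekhari et al.\ \cite{EJNSTW} extended the correspondence to points on the equator, which become hyperplanes in $\R^d$.

For a symmetric framework one may allow all motions (\emph{incidental} symmetry) or only the symmetric ones (\emph{forced} symmetry). Schulze and Whiteley \cite{SWcone} studied central projection in this setting when the equator is avoided. Clinch, Nixon, Schulze and Whiteley \cite{CNSW} then obtained two main results, each for both kinds of symmetry. (We use the numbering of the arXiv version of \cite{CNSW}.) The \emph{transfer theorem} \cite[Theorems 3.2 and 4.2]{CNSW} is a symmetric version of the correspondence in \cite{EJNSTW}. The \emph{pairing theorem} \cite[Theorems 5.1, 5.6 and 6.1]{CNSW} says that sending half of each vertex orbit to its antipodes changes the symmetry group but not the rigidity, and it lists the groups on $\bS^2$ that are related in this way.

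The proofs in \cite{CNSW}, which are the only ones we know of, treat four cases separately. The two incidental cases rest on results of \cite{EJNSTW,SWcone}. For forced transfer the constraints are rewritten on a quotient gain graph and projected to the sphere. For forced pairing one orbit matrix \cite{SWorbit} is turned into another by row operations. Both forced cases end with a dimension count on a complete graph, to compare the trivial symmetric motions. The list of groups is extracted from \cite{CoS}.

Here all four cases follow from Lemma~\ref{lem:main}, which shows that rigidity depends only on the lines spanned by the vertices in $\R^{d+1}$, and on the group action up to sign. Central projection and antipodal maps change neither. Apart from linear algebra we use only the list of finite rotation groups of $\R^3$, and that only to name the paired groups.

Several ingredients are known. The vector $(\dot p,-\langle p,\dot p\rangle)$ used below is Pogorelov's map without its normalising factor, and the three identities \eqref{eq:three} are unnormalised forms of those in \cite{SaW,EJNSTW}. Velocities at projective points were defined, without symmetry, in \cite{CrW,Izm}. Elliptic space is proposed as the natural setting for the pairings in \cite[Section 7.4]{CNSW}; see also the survey \cite{NSW}. Our description of the point groups is classical \cite{Weyl,CoS}. What we add is the treatment of symmetry as the commutation rule \eqref{eq:commute}, which removes the need for a separate argument in each case.

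Section~\ref{sec:def} fixes the definitions and Section~\ref{sec:ell} proves the lemma. The transfer theorem is proved in Section~\ref{sec:transfer} and the pairing theorem in Section~\ref{sec:pair}, where we also give a Euclidean version in all dimensions. Section~\ref{sec:fixed} concerns fixed vertices. Two points at which the statements in \cite{CNSW} need a careful reading are explained in Remark~\ref{rem:list} and Section~\ref{sec:fixed}.

\section{Frameworks with symmetry}\label{sec:def}

\subsection{Graphs and groups}
Throughout, a finite group $\Gamma$ acts on $G$ through a homomorphism $\theta:\Gamma\to\mathrm{Aut}(G)$, and we write $\gamma i$ for $\theta(\gamma)(i)$. The action need not be free on $V$ unless we say so. For $\tau:\Gamma\to O(\R^d)$ we put $\tilde\tau=\tau\oplus1$. This is a representation on $\R^{d+1}$ that fixes $\be=(0,\dots,0,1)$. The \emph{equator} of $\bS^d$ is $\bS^d\cap\be^\perp$.

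For each kind of framework we shall define (infinitesimal) motions, trivial motions and symmetric motions. A framework is \emph{infinitesimally rigid} if all its motions are trivial, and \emph{forced $\Gamma$-symmetric infinitesimally rigid} if all its symmetric motions are trivial. \emph{From now on the word ``rigid'' may be read in either sense, provided that the same sense is used throughout a statement.}

\subsection{Schoenflies notation}
Groups are named up to conjugacy in $O(\R^3)$. Every finite group of rotations of $\R^3$ is a cyclic group $\cC_n$, a dihedral group $\cD_n$, or one of the polyhedral groups $\cT\cong A_4$, $\cO\cong S_4$ and $\cI\cong A_5$ \cite[Appendix A]{Weyl}. Take the $n$-fold axis to be vertical. Let $c$ be the rotation by $\pi/n$ about it, $h$ the reflection in the horizontal plane, and $s$ a reflection in a vertical plane. Then
\begin{gather*}
\cC_{nv}=\langle\cC_n,s\rangle,\qquad \cC_{nh}=\langle\cC_n,h\rangle,\qquad \cS_{2n}=\langle hc\rangle,\\
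\cD_{nh}=\langle\cD_n,h\rangle,\qquad \cD_{nd}=\langle\cD_n,hc\rangle .
\end{gather*}
Also $\cC_s=\cC_{1h}$, $\cC_i=\{\pm I\}$, and $\cT_d$ is the full symmetry group of a regular tetrahedron.

\subsection{Spherical frameworks}
A \emph{spherical framework} is a pair $(G,q)$ with $q:V\to\bS^d$. A \emph{motion} is a map $\dot q:V\to\R^{d+1}$ such that
\[
\langle q_i,\dot q_j\rangle+\langle q_j,\dot q_i\rangle=0\quad(\{i,j\}\in E),\qquad
\langle q_i,\dot q_i\rangle=0\quad(i\in V).
\]
It is \emph{trivial} if $\dot q_i=Aq_i$ for all $i$ and some skew-symmetric matrix $A$. The framework is \emph{symmetric} with respect to $\rho:\Gamma\to O(\R^{d+1})$ if $\rho(\gamma)q_i=q_{\gamma i}$ for all $\gamma$ and $i$. A motion is then \emph{symmetric} if $\rho(\gamma)\dot q_i=\dot q_{\gamma i}$ for all $\gamma$ and $i$.

\subsection{Point-hyperplane frameworks}
Let $V$ be partitioned into $\Gamma$-invariant sets $V_P$ and $V_H$. A \emph{point-hyperplane framework} $(G,p,\ell)$ assigns a point $p_i\in\R^d$ to each $i\in V_P$, and a pair $\ell_j=(a_j,r_j)\in\bS^{d-1}\times\R$ to each $j\in V_H$. The pair stands for the hyperplane $\langle a_j,x\rangle+r_j=0$. Bar-joint frameworks are the case $V_H=\emptyset$.

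A \emph{motion} consists of vectors $\dot p_i\in\R^d$ and $\dot\ell_j=(\dot a_j,\dot r_j)\in\R^{d+1}$, with $\langle a_j,\dot a_j\rangle=0$, such that for each edge $\{i,j\}$
\begin{equation}\label{eq:ph}
\begin{aligned}
\langle p_i-p_j,\dot p_i-\dot p_j\rangle&=0&&(i,j\in V_P),\\
\langle p_i,\dot a_j\rangle+\langle\dot p_i,a_j\rangle+\dot r_j&=0&&(i\in V_P,\ j\in V_H),\\
\langle a_i,\dot a_j\rangle+\langle\dot a_i,a_j\rangle&=0&&(i,j\in V_H).
\end{aligned}
\end{equation}
It is \emph{trivial} if it is induced by an infinitesimal isometry $x\mapsto Sx+b$, with $S$ skew-symmetric. Explicitly,
\begin{equation}\label{eq:triv}
\dot p_i=Sp_i+b,\qquad \dot\ell_j=(Sa_j,-\langle b,a_j\rangle).
\end{equation}
The framework is \emph{symmetric} with respect to $\tau:\Gamma\to O(\R^d)$ if
\[
\tau(\gamma)p_i=p_{\gamma i},\qquad \tilde\tau(\gamma)\ell_j=\pm\ell_{\gamma j}\qquad(\gamma\in\Gamma,\ i\in V_P,\ j\in V_H).
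\]
A motion is \emph{symmetric} if $\dot p$ and $\dot\ell$ satisfy the same equations with the same signs. (In \cite{CNSW} the sign is written on $a_j$ alone. The two conventions agree when all signs are positive, as is assumed in the transfer proofs there.)

We call the hyperplane $\ell_j$ \emph{reversed} if some $\gamma$ has $\gamma j=j$ and $\tau(\gamma)a_j=-a_j$. This cannot happen if $\Gamma$ acts freely on $V_H$.

\section{Elliptic frameworks}\label{sec:ell}

An \emph{elliptic framework} $(G,L)$ assigns a one-dimensional subspace $L_i$ of $\R^{d+1}$ to each vertex $i$. A \emph{motion} is a family of linear maps $u_i:L_i\to\R^{d+1}$ such that, whenever $i=j$ or $\{i,j\}\in E$,
\begin{equation}\label{eq:skew}
\langle u_i(x),x'\rangle+\langle x,u_j(x')\rangle=0\qquad(x\in L_i,\ x'\in L_j).
\end{equation}
It is \emph{trivial} if all the $u_i$ are restrictions of one skew-symmetric matrix. The framework is \emph{symmetric} with respect to $\rho:\Gamma\to O(\R^{d+1})$ if $\rho(\gamma)L_i=L_{\gamma i}$ for all $\gamma$ and $i$. A motion is then \emph{symmetric} if
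\begin{equation}\label{eq:commute}
u_{\gamma i}\circ\rho(\gamma)=\rho(\gamma)\circ u_i\quad\text{on }L_i\qquad(\gamma\in\Gamma,\ i\in V).
\end{equation}
None of these conditions changes if $\rho(\gamma)$ is replaced by $-\rho(\gamma)$.

The \emph{lines} of a spherical or point-hyperplane framework are $L_i=\R x_i$, where $x_i$ is given by the following table. The table also attaches a vector $y_i$ to each velocity.
\[
\begin{array}{l|c|c}
 & x_i & y_i\\ \hline
\text{point of }\bS^d & q_i & \dot q_i\\
\text{point of }\R^d & (p_i,1) & (\dot p_i,-\langle p_i,\dot p_i\rangle)\\
\text{hyperplane of }\R^d & (a_i,0) & (\dot a_i,\dot r_i)
\end{array}
\]
For a symmetric point-hyperplane framework we put $\rho=\tilde\tau$. In every case $\rho(\gamma)x_i=\pm x_{\gamma i}$, so $(G,L)$ is symmetric with respect to $\rho$.

\begin{lem}\label{lem:main}
The rule $u_i(x_i)=y_i$ is a linear bijection from the motions of a symmetric spherical or point-hyperplane framework to the motions of $(G,L)$. A motion is trivial, or symmetric, if and only if its image is.
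\end{lem}

\begin{proof}
A linear map on $L_i$ amounts to an arbitrary choice of the vector $y_i=u_i(x_i)$. By bilinearity, \eqref{eq:skew} says that
\begin{equation}\label{eq:coord}
\langle x_i,y_j\rangle+\langle x_j,y_i\rangle=0\qquad(i=j\text{ or }\{i,j\}\in E).
\end{equation}
The motion $u$ is trivial when $y_i=Ax_i$ for all $i$ and some skew-symmetric $A$. If $\rho(\gamma)x_i=\pm x_{\gamma i}$, then \eqref{eq:commute} says that $\rho(\gamma)y_i=\pm y_{\gamma i}$ with the same sign. For a spherical framework these are the definitions.

Now take a point-hyperplane framework. The case $i=j$ of \eqref{eq:coord} says that $y_i\perp x_i$. For a point, this means that $y_i$ has the form in the table for a unique $\dot p_i$. For a hyperplane, it means that $\langle a_i,\dot a_i\rangle=0$. For the three kinds of edge, the left side of \eqref{eq:coord} equals
\begin{equation}\label{eq:three}
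-\langle p_i-p_j,\dot p_i-\dot p_j\rangle,\quad\
\langle p_i,\dot a_j\rangle+\langle\dot p_i,a_j\rangle+\dot r_j,\quad\
\langle a_i,\dot a_j\rangle+\langle\dot a_i,a_j\rangle,
\end{equation}
respectively. Comparing with \eqref{eq:ph}, we see that the motions correspond.

The skew-symmetric matrices on $\R^{d+1}$ are the matrices
$A=\left(\begin{smallmatrix}S&b\\-b^T&0\end{smallmatrix}\right)$
with $S$ skew-symmetric, and the equations $y_i=Ax_i$ are exactly \eqref{eq:triv}. So the trivial motions correspond.

Finally, $\rho(\gamma)y_i=\pm y_{\gamma i}$ is the symmetry condition on $\dot\ell$ when $i\in V_H$. When $i\in V_P$ the sign is positive, and both sides are orthogonal to $(p_{\gamma i},1)$. They are therefore equal if and only if their first $d$ coordinates are equal, that is, $\tau(\gamma)\dot p_i=\dot p_{\gamma i}$.
\end{proof}

\begin{cor}\label{cor:same}
Take two symmetric frameworks on $G$, each spherical or point-hyperplane. Suppose that they have the same lines, and that their representations on $\R^{d+1}$ satisfy $\rho'(\gamma)=\pm\rho(\gamma)$ for each $\gamma$. Then one is rigid if and only if the other is.
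\end{cor}

\begin{proof}
By Lemma~\ref{lem:main} each is rigid if and only if $(G,L)$ is, and \eqref{eq:commute} is the same condition for $\rho$ and $\rho'$.
\end{proof}

\section{Transfer between the sphere and Euclidean space}\label{sec:transfer}

Part (a) of the transfer theorem allows vertices outside the prescribed set to lie on the equator too. To move them off it we use the standard fact that rigidity is an open condition, whose proof we include.

\begin{lem}\label{lem:open}
Let $x_i(t)$, $i\in V$, be non-zero vectors that depend continuously on $t$ and satisfy $\rho(\gamma)x_i(t)=x_{\gamma i}(t)$. If the elliptic framework with lines $\R x_i(t)$ is rigid for $t=0$, then it is rigid for all small $t$.
\end{lem}

\begin{proof}
The incidental case is the forced case for the trivial group, so consider the forced case. The symmetric motions form the solution space $M_t$ of \eqref{eq:coord} and the equations $\rho(\gamma)y_i=y_{\gamma i}$. Let $T_t\subseteq M_t$ be the image of the map $A\mapsto(Ax_i(t))_{i\in V}$ on the skew-symmetric matrices that commute with $\rho(\Gamma)$.

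A member of $M_0$ is the restriction of a skew-symmetric $A$. By \eqref{eq:commute} it is also the restriction of each $\rho(\gamma)^{-1}A\rho(\gamma)$, and hence of their average. Thus $M_0=T_0$. A small perturbation cannot lower the rank of a matrix, so for small $t$
\[
\dim M_t\le\dim M_0=\dim T_0\le\dim T_t .
\]
Hence $M_t=T_t$.
\end{proof}

\begin{thm}[Transfer]\label{thm:transfer}
Let $X\subseteq V$ be $\Gamma$-invariant and let $\tau:\Gamma\to O(\R^d)$ be a representation. The following are equivalent.
\begin{itemize}
\item[(a)] There is a rigid framework $(G,q)$ on $\bS^d$, symmetric with respect to $\tilde\tau$, in which $q(X)$ lies on the equator.
\item[(b)] There is a rigid point-hyperplane framework $(G,p,\ell)$ in $\R^d$, symmetric with respect to $\tau$, with $V_H=X$ and no reversed hyperplane.
\end{itemize}
\end{thm}

\begin{proof}
Assume (b), and let $x_i$ be as in the table. Choose a vertex $v$ in each orbit and put $q_{\gamma v}=\tilde\tau(\gamma)x_v/\|x_v\|$. This is well defined, since no hyperplane is reversed and so the stabiliser of $v$ fixes $x_v$. Then $(G,q)$ is symmetric, $q(X)$ lies on the equator, and $(G,q)$ has the same lines as $(G,p,\ell)$. Corollary~\ref{cor:same} gives (a).

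Assume (a). Put $x_j(t)=q_j$ for $j\in X$ and $x_i(t)=q_i+t\be$ for $i\notin X$. These vectors satisfy $\tilde\tau(\gamma)x_i(t)=x_{\gamma i}(t)$. By Lemmas~\ref{lem:main} and~\ref{lem:open}, for small $t>0$ their lines form a rigid elliptic framework. Moreover, for small $t>0$ the last coordinate of $x_i(t)$ is non-zero whenever $i\notin X$. Divide by it to obtain a vector $(p_i,1)$, and put $\ell_j=q_j$ for $j\in X$. Last coordinates are constant on orbits, so $(G,p,\ell)$ is symmetric with all signs positive. It is rigid by Lemma~\ref{lem:main}.
\end{proof}

\begin{rem}
The paper \cite{CNSW} considers only frameworks that span the ambient space. We do not need this assumption. It is also respected by our constructions: if the lines span $\R^{d+1}$, then they still do after a small perturbation.
\end{rem}

\section{Pairings of groups}\label{sec:pair}

In this section $\Gamma$ acts freely on $V$, and $V_0$ is a set of orbit representatives. We fix a subgroup $\Gamma'$ of index $2$, and let $\chi:\Gamma\to\{\pm1\}$ be the homomorphism with kernel $\Gamma'$.

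\subsection{Partial inversion}
The \emph{partial inversion} of a spherical framework $(G,q)$ is the framework $(G,q')$ given by
\[
q'_{\gamma v}=\chi(\gamma)\,q_{\gamma v}\qquad(\gamma\in\Gamma,\ v\in V_0).
\]
In other words, the vertices outside $\Gamma'V_0$ move to their antipodes.

\begin{thm}[Pairing]\label{thm:pair}
Let $(G,q)$ be a framework on $\bS^d$ that is symmetric with respect to $\rho$. Then $(G,q')$ is symmetric with respect to $\rho'=\chi\rho$, and it is rigid if and only if $(G,q)$ is rigid.
\end{thm}

\begin{proof}
We have $\rho'(\delta)q'_{\gamma v}=\chi(\delta\gamma)q_{\delta\gamma v}=q'_{\delta\gamma v}$, so $(G,q')$ is symmetric. The two frameworks have the same lines, so Corollary~\ref{cor:same} applies.
\end{proof}

If $q(V)$ spans $\R^{d+1}$, then $\rho'$ is the only representation for which $(G,q')$ is symmetric. Note also that partial inversion is its own inverse, and that it keeps a vertex on any great circle through it.

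For $\Gamma=\mathbb Z_2$, an involution with a $k$-dimensional fixed space is thus paired with its negative, whose fixed space has dimension $d+1-k$. This gives \cite[Theorem 6.1]{CNSW}. For $d=k=2$ it is the equivalence of mirror and half-turn symmetry \cite[Theorem 5.1]{CNSW}.

\subsection{The paired groups on $\bS^2$}
As in \cite{CNSW}, we consider pairs of symmetry groups that both have $\Gamma$ as their abstract group.

\begin{thm}\label{thm:list}
Let $\rho$ and $\rho'=\chi\rho$ be faithful representations of $\Gamma$ in $O(\R^3)$. If one of the groups $\rho(\Gamma)$ and $\rho'(\Gamma)$ contains $-I$, then they are equal. Otherwise both belong to one of the clusters
\[
\begin{array}{llll}
\{\cC_{2n},\cC_{nh}\},&\{\cD_{2n},\cC_{2nv},\cD_{nh}\},&\{\cD_n,\cC_{nv}\}&\quad(n\text{ odd}),\\[3pt]
\{\cC_{2n},\cS_{2n}\},&\{\cD_{2n},\cC_{2nv},\cD_{nd}\}&&\quad(n\text{ even}),\\[3pt]
\{\cO,\cT_d\}.
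\end{array}
\]
Any two different groups in a cluster arise in this way.
\end{thm}

\begin{proof}
If $-I\in\rho(\Gamma)$, then $\rho'(\Gamma)\subseteq\rho(\Gamma)$, and the two groups have the same order. The same argument applies to $\rho'$. So assume that neither group contains $-I$.

The homomorphism $g\mapsto(\det g)g$ from $O(\R^3)$ to $SO(\R^3)$ has kernel $\{\pm I\}$. It therefore maps $\rho(\Gamma)$ and $\rho'(\Gamma)$ isomorphically onto the same rotation group $R\cong\Gamma$. Hence each of them has the form
\[
R[K]=K\cup\{-g:g\in R\setminus K\},
\]
where $K$, its subgroup of rotations, has index at most $2$ in $R$. Conversely, let $K\ne K'$ be the kernels of homomorphisms $\varepsilon,\varepsilon':R\to\{\pm1\}$. Then $g\mapsto\varepsilon(g)g$ and $g\mapsto\varepsilon'(g)g$ are faithful representations of $R$ with images $R[K]$ and $R[K']$, and they differ by $\chi=\varepsilon\varepsilon'$.

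It remains to name the groups $R[K]$. We have $R[R]=R$. If $K$ has index $2$, then $R[K]=\langle K,-g\rangle$ for any $g\in R\setminus K$, and the list of rotation groups leaves the following cases.
\begin{itemize}
\item $(R,K)=(\cC_{2n},\cC_n)$ or $(\cD_{2n},\cD_n)$. Take $g=c$. Since $-I=hc^n$ and $c^2\in K$, we may replace $-c$ by $h$ if $n$ is odd, and by $hc$ if $n$ is even. This gives $\cC_{nh}$ or $\cD_{nh}$ for odd $n$, and $\cS_{2n}$ or $\cD_{nd}$ for even $n$.
\item $(R,K)=(\cD_n,\cC_n)$. Here $g$ is a half-turn about a horizontal axis, so $-g$ is a reflection in a vertical plane. This gives $\cC_{nv}$.
\item $(R,K)=(\cO,\cT)$. Both $g$ and $-I$ exchange the two regular tetrahedra inscribed in the cube, so $-g$ preserves each of them. This gives $\cT_d$.
\end{itemize}
Collecting the groups with a common $R$ yields the clusters.
\end{proof}

\begin{rem}\label{rem:list}
Theorems~\ref{thm:pair} and~\ref{thm:list} give \cite[Theorem 5.6]{CNSW}. The list printed there should be read as generating an equivalence relation, whose non-trivial classes are the clusters above. It does not display pairs of groups of the same type, nor the pairs $\cD_{2n}\leftrightarrow\cD_{nh}$ ($n$ odd) and $\cD_{2n}\leftrightarrow\cD_{nd}$ ($n$ even). The latter follow from its entries by transitivity, and by Theorem~\ref{thm:list} they also arise from a single partial inversion.
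\end{rem}

\subsection{Euclidean pairings in all dimensions}

\begin{cor}\label{cor:euc}
For any representation $\sigma:\Gamma\to O(\R^{d-1})$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a rigid bar-joint framework on $G$ in $\R^d$ that is symmetric with respect to $\sigma\oplus\chi$.
\item[(b)] There is a rigid bar-joint framework on $G$ in $\R^d$ that is symmetric with respect to $\chi\sigma\oplus\chi$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:transfer} with $X=\emptyset$, we may ask instead for rigid frameworks on $\bS^d$ with representations $\sigma\oplus\chi\oplus1$ and $\chi\sigma\oplus\chi\oplus1$. Multiplying the first by $\chi$ and exchanging the last two coordinates gives the second. Now apply Theorem~\ref{thm:pair}.
\end{proof}

For $\Gamma=\mathbb Z_2$ and trivial $\sigma$, this pairs $\cC_s$ with $\cC_2$ in the plane, and $\cC_s$ with $\cC_i$ in $\R^3$. For $\Gamma=\mathbb Z_2\times\mathbb Z_2$ and $\sigma=1\oplus\psi$, where $\psi$ is a second non-trivial character, it pairs $\cC_{2v}$ with $\cC_{2h}$. These are \cite[Corollaries 5.2(a),(b), 6.2 and 6.3]{CNSW}.

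Partial inversion relates no other Euclidean representations. Indeed, suppose that $\tilde\tau'\cong\chi\tilde\tau$. Since $\tilde\tau'$ fixes $\be$, the character $\chi$ occurs in $\tilde\tau$ and hence in $\tau$. Thus $\tau\cong\sigma\oplus\chi$ for some $\sigma$, and cancelling a trivial summand gives $\tau'\cong\chi\sigma\oplus\chi$.

\section{Fixed vertices}\label{sec:fixed}

The forced transfer theorem \cite[Theorem 4.2]{CNSW} assumes a free action. In that case no hyperplane is reversed, and Theorem~\ref{thm:transfer} gives the result as stated. The incidental version \cite[Theorem 3.2]{CNSW} mentions neither freeness nor reversed hyperplanes. However, its proof orients the normals so that all signs are positive, which is possible precisely when no hyperplane is reversed. The following example shows that this condition cannot be dropped.

Let $G$ be the triangle on $\{1,2,3\}$ and let $X=\{3\}$. Let the generator $\gamma$ of $\mathbb Z_2$ exchange $1$ and $2$, and act on $\R^2$ as the half-turn. Put $p_1=-p_2=(1,0)$ and $\ell_3=(0,1,0)$. This framework is symmetric, and $\ell_3$ is reversed. The vectors $x_1,x_2,x_3$ form a basis of $\R^3$, so the maps $u_i$ of any motion extend to a single linear map, which is skew-symmetric by \eqref{eq:skew}. Hence the framework is infinitesimally rigid. Yet $\tilde\tau(\gamma)$ fixes no point of the equator, so there is no spherical framework as in Theorem~\ref{thm:transfer}(a).

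The obstruction lies only in choosing a unit vector on each line compatibly with the group. Lemma~\ref{lem:main} and Corollary~\ref{cor:same} involve no such choice, and they hold for every action.

\end{document}
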